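# Long-Time Synchronization of Self-Oscillators under Arbitrary Slow Modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-oscillator whose drive wanders slowly in and out of the Arnold tongue is expected to be stable on average. This intermittent synchronization has been observed under periodic modulation. Its mathematical justification has been confined to periodic modulation or to bounded intervals of modulation time. We prove it for the forced van der Pol equation under simultaneous slow modulation of amplitude and frequency, with arbitrary waveforms and with errors that do not grow with the observation time. The Lyapunov exponent, the phase-slip rate and the phase-locking value are given, to any prescribed accuracy, by averages over the frozen states. This holds for all detunings outside a set of measure $e^{-c/\eta}$, where $\eta$ is the modulation rate, and the exponential order is optimal. For stationary modulations, including quasiperiodic and chaotic ones, the result holds on infinite time. If the drive spends a positive fraction of the time inside the tongue, almost all trajectories near the limit cycle then converge to a single one.

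## I. Introduction

A self-sustained oscillator locks to a weak harmonic drive when the detuning lies inside the Arnold tongue, and beats against it otherwise [1]. If the amplitude or the frequency of the drive varies slowly, the operating point can cross the edge of the tongue again and again. Nearby phases should approach each other during the locked epochs and roughly keep their distance during the unlocked ones. The oscillator should therefore forget its initial phase even though it slips.

This adiabatic argument is due to Jensen [2] and to Lucas *et al.* [3], who named the regime intermittent synchronization and supported it numerically. Newman *et al.* [4,5] developed the corresponding theory for phase equations on a bounded interval of modulation time. Xu, Kuhl and Noiray [6] recently observed the regime in a whistle under sinusoidal modulation. They modeled it by a van der Pol slow flow, derived for a small frequency-modulation index and a limited time span. Their quasiperiodic and chaotic drives were kept inside the tongue.

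The adiabatic argument has a known gap [3,4]. When the drive re-enters the tongue, the phase may land near the unstable locked state and follow it. Such a canard undoes earlier contraction. Under periodic modulation, canards can be located with a return map. This was done by Guckenheimer and Ilyashenko [7], Schurov [8] and Gandhi *et al.* [9], and recent work on Josephson-type equations describes the periodic case in detail [10,11]. An aperiodic drive has no return map. Each epoch can produce canards at different detunings, so one cannot simply discard the offending detunings one epoch at a time.

The present work closes this gap. Its main ingredient is a bound on the total phase expansion along a trajectory, valid for any nonautonomous phase equation that depends monotonically on a parameter. Canards may occur, but for most detunings they occupy a small fraction of the time.

The closest result of this kind known to us is that of Shamis and Spencer [12]. They bounded Lyapunov exponents of ergodic Schrödinger operators outside exponentially small sets of energies, using the density of states. That approach requires a linear cocycle, which the Adler equation possesses but a general oscillator does not. For nonlinear circle cocycles, Gorodetski and Kleptsyn [13] proved log-Hölder continuity of the rotation number. Our proof combines classical distortion estimates [14], parameter counting in the spirit of Wegner [15], and the contraction times of Pliss [16].

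Section II states and proves the main result. Section III applies it to periodic and aperiodic drives and shows that the exceptional set is unavoidable. Section IV concludes. The reduction to a phase equation is given in the Appendix.

## II. Long-time dynamics under slow modulation

After rescaling pressure and time, the van der Pol model of Ref. [6] becomes

$$
p_{ss}-2\varepsilon(1-4p^2)p_s+(1+2\varepsilon\Delta)p=-2\varepsilon f(\eta t)\sin\Phi,
\qquad \Phi_s=1+\varepsilon\nu(\eta t). \tag{1}
$$

Here $s$ is the carrier time and $t=\varepsilon s$ is the envelope time, measured in units of the inverse linear growth rate. The detuning $\Delta\in J=[-M,M]$ sets the natural frequency. The amplitude and frequency modulations are any $C^1$ functions on $\mathbb R$ with

$$
0<f_-\le f\le \tfrac{3}{10},\qquad |\nu|\le M,\qquad |f'|,|\nu'|\le1. \tag{2}
$$

The operating point $u(t)=(f,\omega)$, where $\omega=\Delta-\nu(\eta t)$, moves in a compact rectangle.

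Put $z=(p-ip_s)e^{-i\Phi}$, so that $\theta=\arg z$ is the phase relative to the drive. With dots denoting $d/dt$, Eq. (1) is exactly

$$
\dot z=(1+i\omega)z-|z|^2z+f+Q, \tag{3}
$$

$$
Q=-z^3e^{2i\Phi}+\big[(|z|^2-1+i\Delta)\bar z-f\big]e^{-2i\Phi}+\bar z^3e^{-4i\Phi}.
$$

Deleting $Q$ gives the amplitude–phase slow flow, which we include as the case $\varepsilon=0$. Initial states are taken in the annulus $\mathcal A=\{4/5\le|z|\le6/5\}$.

Consider first the slow flow with $u$ frozen. The Appendix shows that the annulus $3/4\le|z|\le5/4$ is attracted to an invariant circle. Its equilibria are $z=f/(\rho-1-i\omega)$, where $\rho=|z|^2$ solves

$$
\omega^2=\chi(\rho):=\frac{f^2}{\rho}-(\rho-1)^2,\qquad \tfrac9{16}\le\rho\le\tfrac{25}{16}. \tag{4}
$$

By (2), $\chi$ is strictly concave on this interval, negative at both ends and positive at $\rho=1$. The tongue is therefore $|\omega|\le\omega_c(f)$, where

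$$
\omega_c(f)=\sqrt{\max\chi}=f+O(f^3).
$$

The eigenvalues at an equilibrium are $1-2\rho\pm\sqrt{\rho^2-\omega^2}$. Their sum is negative and their product is $-\rho\chi'(\rho)$. Inside the tongue, the larger root of (4) thus gives a stable node $z_*(u)$ and the smaller root gives a saddle. They merge at the edge. Outside the tongue, the circle is a beat cycle. With $\rho$ the larger root, the frozen Lyapunov exponent is

$$
\Lambda(u)=\begin{cases}1-2\rho+\sqrt{\rho^2-\omega^2},&|\omega|\le\omega_c(f),\\ 0,&|\omega|>\omega_c(f).\end{cases} \tag{5}
$$

Let $\mu_u$ be the point mass at $z_*(u)$ in the first case, and the time distribution along the beat cycle in the second. For an observable $\varphi(z,u)$, continuous for $1/2\le|z|\le2$, put $\bar\varphi(u)=\int\varphi\,d\mu_u$. Write $\langle\cdot\rangle_T$ for the time average over $[0,T]$. The finite-time Lyapunov exponent of (3) and the error of the adiabatic prediction are

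$$
\lambda_T=\frac1T\ln\left\|\frac{\partial z(T)}{\partial z(0)}\right\|,\qquad
\mathcal E_T=\big|\lambda_T-\langle\Lambda\rangle_T\big|+\big|\langle\varphi\rangle_T-\langle\bar\varphi\rangle_T\big|.
$$

We call the drive *stationary* if $(f,\nu)$ is a stationary process satisfying (2), and $\Phi(0)$ is uniformly distributed and independent of it. No mixing is assumed. By Birkhoff's theorem and uniform continuity, the limit $\langle\Lambda\rangle_\infty$ then exists almost surely for all $\Delta$.

**Theorem 1.** *Fix $f_-$, $M$, $\varphi$ and $\delta>0$. There are $c,\eta_0,\varepsilon_0>0$ such that the following holds for $0<\eta\le\eta_0$ and $0\le\varepsilon\le\varepsilon_0$.*

*(a) For every modulation satisfying (2) and every $T\ge1/\eta$, there is a set $E_T\subset J$ of measure at most $e^{-c/\eta}$ with the following property. If $\Delta\notin E_T$, then $\mathcal E_T\le\delta$ for all $z(0)\in\mathcal A$ outside a set of area at most $e^{-cT}$.*

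*(b) For almost every realization of a stationary drive, there is a single set $E\subset J$ of measure at most $e^{-c/\eta}$ with the following property. If $\Delta\notin E$, then $\limsup_{T\to\infty}\mathcal E_T\le\delta$ for almost every $z(0)\in\mathcal A$.*

*(c) In the setting of (b), let $\Delta\notin E$ and $\langle\Lambda\rangle_\infty\le-\delta$. Then there is one solution $z_a(t)$ such that $|z(t)-z_a(t)|=O(e^{-\delta t/4})$ for almost every $z(0)\in\mathcal A$.*

The constants depend neither on the waveform nor on $T$, and no relation between $\varepsilon$ and $\eta$ is required. In the proof, $C$ denotes constants depending only on $f_-$, $M$ and $\varphi$.

### A. Reduction to a phase equation

For small $\varepsilon$, Eq. (3) has a moving invariant circle. The motion on it obeys an exact equation

$$
\dot\psi=G(\psi,t,\Delta), \tag{6}
$$

which is $2\pi$-periodic in $\psi=\theta+O(\varepsilon)$. Along a solution, define

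$$
S(t)=\ln\frac{\partial\psi(t)}{\partial\psi(0)}=\int_0^tG_\psi\,dt'.
$$

The Appendix proves three properties.

**(R1)** $G$ and $G_\psi$ are continuous. For some $K=K(M)\ge1$, both are bounded by $K$, the function $G_\psi$ is $K$-Lipschitz in $\psi$, and

$$
K^{-1}\le\frac{G(\psi,t,\Delta')-G(\psi,t,\Delta)}{\Delta'-\Delta}\le K.
$$

If the drive is stationary, so is $G$.

**(R2)** The frozen circle $z=Z_u(\psi)$ and its vector field $g_u(\psi)$ depend continuously on $u$ in the $C^1$ norm. The field $g_u$ has no zero, exactly one zero, or exactly two simple zeros, and $\int g_u'\,d\mu_u=\Lambda(u)$. On the moving circle,

$$
|z-Z_{u(t)}(\psi)|\le C(\varepsilon+\eta),\qquad
\|G(\cdot,t,\Delta)-g_{u(t)}\|_{C^1}\le C\sqrt{\varepsilon+\eta}.
$$

**(R3)** Every solution starting in $\mathcal A$ stays within $Ce^{-0.6t}$ of a solution on the moving circle, called its shadow. With $S$ taken along the shadow, $|T\lambda_T-S(T)|\le C$. The states whose shadows start in a set of angles $I$ have area at most $C|I|$.

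### B. Rarity of phase expansion

This subsection uses only (R1), and its constants depend only on $K$. The time dependence need not be slow. We measure the expansion on an interval by the *rise*

$$
U[a,b]=\max_{a\le t\le b}S(t)-S(a)\ \ge0.
$$

**Theorem 2.** *Let $\ell$ be a positive integer and let $\beta\ell\ge3$. For each $N\ge1$ there is a set of detunings of measure at most $C\ell^4e^{-\beta\ell}$, outside which every solution of (6) satisfies*

$$
\sum_{k=0}^{N-1}U[k\ell,(k+1)\ell]\le U[0,N\ell]+5\beta N\ell. \tag{7}
$$

*If $G$ is stationary, then almost surely there is a single set with the same measure bound, outside which (7) holds for all sufficiently large $N$.*

The proof rests on the valleys of $S$, where contraction is followed by expansion. For an integer $L\ge1$, define the greatest valley depth at time $t$ by

$$
D_L(t,\Delta)=\max_{\text{solutions}}\left[\min\Big\{\max_{[t-L,t]}S,\ \max_{[t,t+L]}S\Big\}-S(t)\right].
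$$

**Lemma 3.** *For all $t$ and all $y\ge0$,*

$$
\big|\{\Delta\in J:D_L(t,\Delta)>y\}\big|\le CL^4e^{-y}.
$$

*Proof.* Shift time so that $t=0$. Since (R1) implies $|J|\le2K^2$, we may assume $y>K$. Suppose that a solution $\psi$ has a valley deeper than $y$. Let $a$ maximize $S$ over the integers in $[-L,0]$. Then

$$
S\le S(a)+K\ \text{ on }[-L,0],\qquad S(a)>y-K>0,
$$

so $a\le-1$. Choose $b\ge1$ in $[0,L]$ in the same way.

Fix a grid on the circle with spacing at most $\kappa=(2KLe^{K+1})^{-1}$ and at most $CL$ points. Start a second solution at time $a$ from the grid point nearest to $\psi(a)$. The difference $d$ of the two solutions either vanishes identically or obeys

$$
\Big|\frac{d}{dt}\ln|d|-\dot S\Big|\le K|d|. \tag{8}
$$

As long as $t\le0$ and $K\int_a^t|d|\le1$, this gives

$$
|d(t)|\le\kappa e^{1+S(t)-S(a)}\le\frac1{2KL}.
$$

Hence $K\int_a^t|d|\le1/2$, and the bound persists up to $t=0$. There it gives $|d(0)|\le e^{-y}/(2L)$. The same argument applies backward in time from $b$.

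Consequently, for some integers $a,b$ and grid points $\psi_a,\psi_b$, the mismatch

$$
H(\Delta)=\psi(0;\,\psi(a)=\psi_a)-\psi(0;\,\psi(b)=\psi_b)
$$

is within $e^{-y}/L$ of $2\pi\mathbb Z$.

Now fix $(a,b,\psi_a,\psi_b)$ and vary $\Delta$. The difference of the forward solutions for $\Delta'>\Delta$ starts at zero and satisfies $\dot d\ge-K|d|+(\Delta'-\Delta)/K$. Since $a\le-1$, we get $d(0)\ge(\Delta'-\Delta)/(2K^2)$. The backward solution decreases with $\Delta$. Thus $H$ increases with slope at least $1/(2K^2)$.

Since $|G|\le K$, the range of $H$ has length at most $4KL$. It therefore comes near at most $CL$ multiples of $2\pi$, each on a set of detunings of measure at most $Ce^{-y}/L$. Summing over the at most $CL^4$ quadruples proves the lemma. ∎

*Proof of Theorem 2.* For $a<t<b$, the definition of the rise gives the identity

$$
U[a,t]+U[t,b]-U[a,b]=\min\Big\{\max_{[a,t]}S,\ \max_{[t,b]}S\Big\}-S(t). \tag{9}
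$$

Merge the $N$ windows in consecutive pairs, then merge the results in pairs, and so on. An unpaired last interval is carried to the next stage. At stage $j\ge0$, the junctions are multiples of $L_j=2^j\ell$, and the intervals being joined have length at most $L_j$. With $n_j=\lfloor N/2^j\rfloor$, Eq. (9) yields

$$
\sum_{k=0}^{N-1}U[k\ell,(k+1)\ell]\le U[0,N\ell]+\sum_{j\ge0}\sum_{i=1}^{n_j}D_{L_j}(iL_j,\Delta). \tag{10}
$$

Define

$$
X_{j,i}=\big(D_{L_j}(iL_j,\Delta)-(j+1)\beta\ell\big)_+,\qquad
Y_N=\frac1{N\ell}\sum_{j\ge0}\sum_{i=1}^{n_j}X_{j,i}.
$$

Because $\sum_j(j+1)2^{-j}=4$, the double sum in (10) is at most $N\ell(4\beta+Y_N)$. Integrating the tail bound of Lemma 3 gives

$$
\int_J\big(X_{j,i}+X_{j,i}^2\big)\,d\Delta\le C\,16^j\ell^4e^{-(j+1)\beta\ell}. \tag{11}
$$

Since $8e^{-3}<1$,

$$
\int_JY_N\,d\Delta\le C\ell^3e^{-\beta\ell}\sum_{j\ge0}\big(8e^{-\beta\ell}\big)^j\le C\ell^3e^{-\beta\ell}. \tag{12}
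$$

By Markov's inequality and $1/\beta\le\ell$, the set $\{Y_N\ge\beta\}$ has the required measure. Outside it, (7) holds.

If $G$ is stationary, then for each $j$ the sequence $(X_{j,i})_i$ is stationary on the product of $J$ with the space of realizations. Its running means converge almost everywhere, by Birkhoff's theorem. Their supremum $X_j^*$ satisfies $\|X_j^*\|_2\le2\|X_{j,1}\|_2$, by Wiener's dominated ergodic theorem [17]. Equation (11) and $2e^{-3/2}<1$ then give

$$
\sum_j2^{-j}X_j^*<\infty\quad\text{almost everywhere}.
$$

Since $n_j/N\le2^{-j}$ and $n_j/N\to2^{-j}$, dominated convergence in $j$ shows that $Y_N$ has a limit $Y_\infty$ almost everywhere. For almost every realization, Fatou's lemma transfers (12) to $Y_\infty$. We exclude the set $\{Y_\infty\ge\beta\}$ and the null set where the limit does not exist. ∎

### C. Averaging over a window

A window with little rise cannot contain a long canard, and this determines its statistics. We now regard $\mu_u$ as a measure in the angle $\psi$.

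**Lemma 4.** *Let $\phi(\psi,u)$ be continuous. Then $\bar\phi(u)=\int\phi\,d\mu_u$ is continuous. Moreover, for each $\tau>0$ there is $\alpha>0$ with the following property. Suppose that, on a window of length $\ell\ge1/\alpha$, we have $\|G-g_u\|_{C^1}\le\alpha$ for a fixed $u$. If a solution has rise at most $\alpha\ell$ there, then its window mean of $\phi(\psi,u)$ is within $\tau$ of $\bar\phi(u)$.*

*Proof.* Call a probability measure $\mu$ invariant for $g_u$ if $\int v'g_u\,d\mu=0$ for all periodic $C^1$ functions $v$. This means that $g_u\mu$ is a constant multiple of $d\psi$. If $g_u$ has no zero, it follows that $\mu=\mu_u$. If $g_u$ has a zero, then $1/|g_u|$ is not integrable, so the constant vanishes and $\mu$ is carried by the zeros. Thus $\mu_u$ is the only invariant measure unless there are two zeros.

If $u_n\to u$, every weak limit of $\mu_{u_n}$ is invariant for $g_u$. In the case of two zeros, the simple stable zero moves continuously. In all cases $\mu_{u_n}\to\mu_u$, so $\bar\phi$ is continuous.

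Suppose the second assertion fails along a sequence $\alpha_n\to0$. Pass to a subsequence on which $u_n\to u$ and the time distributions of $\psi$ over the windows converge to some $\mu$. The window mean of $v'(\psi)G$ is $O(1/\ell_n)$, so $\mu$ is invariant for $g_u$. We reach a contradiction once we show $\mu=\mu_u$, and only the case of two zeros remains.

Take a closed arc around the unstable zero on which $g_u'\ge2\gamma>0$. For large $n$, we have $G_\psi\ge\gamma$ on this arc, and $G$ points outward at both ends. The solution can therefore lie in the arc only during an initial part of the window. During that part $\dot S\ge\gamma$, so its duration is at most $\alpha_n\ell_n/\gamma$. Hence $\mu$ gives no mass to the unstable zero, and $\mu=\mu_u$. ∎

*Proof of Theorem 1(a,b).* Use the three continuous observables

$$
\phi_1=g_u'(\psi),\qquad \phi_2=\varphi(Z_u(\psi),u),\qquad
\phi_3=|\Lambda(u)|\operatorname{dist}\big(\psi,\arg z_*(u)\big),
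$$

where $\phi_3=0$ outside the tongue. Their frozen means are $\Lambda$, $\bar\varphi$ and $0$.

Fix $0<\tau<1/2$, and let $\alpha\le\tau$ be given by Lemma 4 for all three observables. Put $\ell=\lfloor w/\eta\rfloor$ and $\beta=\alpha\tau$. By (2), (R2) and uniform continuity, we can choose $w\le\tau$, and then $\varepsilon_0$ and $\eta_0$, so that $\beta\ell\ge3$ and every window $[t_0,t_0+\ell]$ has two properties:

- $\|G-g_{u(t_0)}\|_{C^1}\le\alpha$ throughout the window.
- Replacing $u(t)$ by $u(t_0)$ changes each $\phi_i$ and $\bar\phi_i$ by at most $\tau$.

On a window with rise at most $\alpha\ell$, the mean of $\phi_i-\bar\phi_i$ is then at most $3\tau$ in modulus.

Let $N=\lfloor T/\ell\rfloor$, and take $\Delta$ outside the set of Theorem 2. The flow of (6) maps the circle diffeomorphically onto itself, so

$$
\int_0^{2\pi}e^{S(t)}\,d\psi(0)=2\pi.
$$

Apply Markov's inequality at integer times and use $|\dot S|\le K$. This shows that $U[0,N\ell]\le\beta N\ell$, except for a set of initial angles of measure at most

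$$
2\pi(N\ell+1)e^{K-\beta N\ell}. \tag{13}
$$

For the other angles, (7) shows that at most a fraction $6\tau$ of the windows have rise greater than $\alpha\ell$. The incomplete last window takes up a fraction at most $\ell/T\le\tau$ of the time. Therefore

$$
\big|\langle\phi_i\rangle_T-\langle\bar\phi_i\rangle_T\big|\le C\tau,\qquad
\big|S(T)/T-\langle\Lambda\rangle_T\big|\le C\tau. \tag{14}
$$

Choose $\tau$ small compared with $\delta$. After reducing $\varepsilon_0$ and $\eta_0$, properties (R2) and (R3) turn (14) into $\mathcal E_T\le\delta$. With $c=\beta w/2$ and $\eta_0$ small, Theorem 2 gives the bound $e^{-c/\eta}$ on the detunings. Equation (13) and (R3) give the bound $e^{-cT}$ on the area. This proves (a).

For (b), use the stationary part of Theorem 2. The bound (13) is summable in $N$. By the Borel–Cantelli lemma, almost every initial angle satisfies (14) for all large $T$. Property (R3) transfers this to almost every $z(0)$. ∎

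### D. Convergence to a single trajectory

*Proof of Theorem 1(c).* Let $\psi$ and $\tilde\psi$ both satisfy (14) for all large $T$, and let $S$ belong to $\psi$. If $\tau$ was chosen small enough, then $V(t)=S(t)+\delta t/2$ satisfies $V(t)\le-\delta t/5$ for large $t$. Following Pliss [16], define

$$
V^+(t)=\sup_{t'\ge t}V(t'),\qquad \Pi=\{t\ge0:V(t)=V^+(t)\}.
$$

The function $V^+$ is nonincreasing, $K$-Lipschitz and locally constant outside $\Pi$. Also $V^+(0)\ge0$. Hence, for large $T$,

$$
|\Pi\cap[0,T]|\ge\frac{\delta T}{5K}. \tag{15}
$$

For $t\in\Pi$ and all $t'\ge t$,

$$
S(t')-S(t)\le-\tfrac12\delta(t'-t). \tag{16}
$$

In particular $U[t,t+\ell]=0$, so Lemma 4 applies to this window. Together with (16), it gives $\Lambda(u(t))\le-\delta/2+2\tau\le-\delta/4$. Thus, on $\Pi$,

$$
\operatorname{dist}(\psi,\tilde\psi)\le\frac4\delta\big[\phi_3(\psi,u)+\phi_3(\tilde\psi,u)\big].
$$

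By (14) and (15), the mean of this distance over $\Pi\cap[0,T]$ is at most $C\tau/\delta^2$. Choose $\tau$ so that this is less than $\delta/(4K)$. Then at some $t\in\Pi$, the difference $d$ of suitable lifts satisfies $|d(t)|<\delta/(4K)$.

As long as $|d|\le\delta/(4K)$, Eqs. (8) and (16) give

$$
|d(t')|\le|d(t)|\,e^{-\delta(t'-t)/4}.
$$

The estimate therefore persists for all $t'\ge t$. Let $z_a$ be the solution of (3) corresponding to $\psi$. Almost every initial angle is admissible for $\tilde\psi$, so (R3) completes the proof. ∎

## III. Consequences and discussion

The choice $\varphi=z/|z|$ gives the phase-locking value $|\langle e^{i\theta}\rangle_T|$, without the drift correction used in Ref. [6]. The choice $\varphi=\omega-f\operatorname{Im}z/|z|^2$ equals $\dot\psi$ up to $O(\varepsilon)$ on the moving circle. Its frozen mean is the beat frequency $\Omega(u)$, so the predicted net slip rate is $\langle\Omega\rangle_T/2\pi$.

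The arguments of Secs. II B–D also apply directly to $\dot\psi=\omega-f\,\Gamma(\psi)$, for any periodic $C^2$ function $\Gamma$ with exactly two critical points. In the Adler case $\Gamma=\sin\psi$, the frozen quantities take the familiar forms

$$
\Lambda=-\sqrt{(f^2-\omega^2)_+},\qquad
\Omega=\operatorname{sgn}(\omega)\sqrt{(\omega^2-f^2)_+},\qquad
\int e^{i\psi}d\mu_u=\frac{-\Lambda+i(\omega-\Omega)}{f}.
$$

### A. Periodic modulation of the frequency

Let $f$ be constant and let $\nu$ be sinusoidal with peak deviation $\nu_0$. Then $\langle\Lambda\rangle_\infty<0$ exactly when

$$
|\Delta|<\omega_c(f)+\nu_0,
$$

and the drive remains inside the tongue when $|\Delta|<\omega_c(f)-\nu_0$. These are the boundaries of Refs. [3,6], with the amplitude dynamics included through $\omega_c$.

No sideband has been discarded. This matters because the modulation index grows like $1/\eta$ at fixed $\nu_0$. When $\langle\Omega\rangle_\infty\ne0$, the net number of slips per modulation period also grows like $1/\eta$.

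### B. Periodic modulation of the amplitude

Let $\nu=0$ and $f=f_0(1+k_a\sin\eta t)$, subject to (2). The intermittent band is

$$
\omega_c\big(f_0(1-k_a)\big)<|\Delta|<\omega_c\big(f_0(1+k_a)\big).
$$

Differentiating (4) gives the sensitivity of the locked amplitude to the drive:

$$
\frac{\partial\ln|z_*|}{\partial\ln f}=\frac{(\rho-1)^2+\omega^2}{(\rho-1)(3\rho-1)+\omega^2}.
$$

At $\omega=0$ this agrees, to first order in $f$, with the attenuation factor $1-1/|z_*|$ of Ref. [6]. Attenuation does not hold throughout the tongue. In the narrow strip $f<|\omega|<\omega_c(f)$ one has $\rho<1$, so the ratio exceeds one, and it diverges at the edge.

### C. Size of the exceptional set

Thin neutral bands are known in periodically modulated phase equations [4,7,9]. We show that they also occur in the amplitude–phase flow, and that they fix the order of the bound in Theorem 1.

**Proposition 5.** *Let $\varepsilon=0$, and let $f,\nu$ have period $P_0$. Let $J_0\subset J$ be a closed interval of positive length, at each point of which the drive visits both the interior and the exterior of the tongue. For small $\eta$, $J_0$ contains an interval of length $\frac18e^{-3KP_0/\eta}$ on which every solution starting in $\mathcal A$ satisfies*

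$$
\limsup_{T\to\infty}|\lambda_T|\le\frac{\eta\ln2}{P_0}.
$$

On $J_0$, the prediction $\langle\Lambda\rangle_\infty$ is negative, bounded away from zero and independent of $\eta$. For small $\delta$ and $\eta$, this interval must therefore belong to $E$.

*Proof.* The beat frequency vanishes in the tongue and equals $2\pi/\int d\psi/g_u$ outside it. Since $g_u$ increases strictly with $\omega$, the average $\langle\Omega\rangle_\infty$ increases strictly on $J_0$.

A periodic drive with a uniform random time shift is stationary, and the mean phase velocity does not depend on the shift. By Theorem 1(b), there are points $\Delta_1<\Delta_2$ in the middle half of $J_0$ whose mean phase velocities differ by at least a positive constant independent of $\eta$. Put $P=P_0/\eta$. For small $\eta$, some value $2\pi k/P$ with $k\in\mathbb Z$ lies strictly between these velocities.

Let $F_\Delta$ be the period map of (6), and set

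$$
v(\psi)=F_\Delta(\psi)-\psi-2\pi k.
$$

Then $v<0$ at $\Delta_1$ and $v>0$ at $\Delta_2$. Hence $\min v=0$ at some intermediate $\Delta_*$.

By (R1) and Grönwall's inequality, $v$ is increasing and $e^{KP}$-Lipschitz in $\Delta$, and $v'$ is $e^{2KP}$-Lipschitz in $\psi$. Let $0\le\Delta_*-\Delta\le e^{-3KP}/8$. At every point where $v\le0$,

$$
|v'|^2\le2e^{2KP}(v-\min v)\le\tfrac14.
$$

Either $v<0$ everywhere, or $v$ has zeros and every orbit converges to one modulo $2\pi$. In both cases $|\ln F_\Delta'|\le\ln2+o(1)$ along every orbit. Property (R3) gives the claim. ∎

### D. Aperiodic modulation

A two-frequency signal with uniform random phases is stationary. So is a Lorenz signal started from an invariant measure on the attractor. These are the two kinds of aperiodic drive used in Ref. [6]. After rescaling time to meet (2), both fall under Theorem 1, and they are now allowed to leave the tongue.

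For any ergodic modulation,

$$
\langle\Lambda\rangle_\infty=\mathbb E\,\Lambda(f,\Delta-\nu).
$$

The limiting exponent thus depends only on the one-time distribution of the drive. It is negative exactly when

$$
\operatorname{Prob}\{|\Delta-\nu|<\omega_c(f)\}>0. \tag{17}
$$

On a compact set of detunings satisfying (17), continuity gives $\langle\Lambda\rangle_\infty\le-\delta$ for some $\delta>0$. For small $\varepsilon$ and $\eta$, Theorem 1(c) then applies outside a set of measure $e^{-c/\eta}$. Identical oscillators under the common drive synchronize with each other permanently, however often they slip relative to the drive.

## IV. Conclusion

The adiabatic description of intermittent synchronization holds for the unaveraged van der Pol equation, for arbitrary slow amplitude and frequency modulation, and over arbitrarily long times. It can fail only on an exponentially small set of detunings, and periodic drives show that such a set must be allowed. The underlying reason is that a deep contraction followed by a deep expansion requires an exponentially precise detuning, at every time scale.

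The result has three limits. The thresholds $\eta_0$ and $\varepsilon_0$ come from a compactness argument, so the theorem does not certify a particular experimental setting. The bound $f\le3/10$ excludes strong forcing, where locking can be lost through a Hopf bifurcation. Finally, the infinite-time statements concern almost every realization of a stationary drive, whereas an individual prescribed signal is covered by part (a).

## Appendix: From the van der Pol equation to a nonautonomous phase equation

We prove (R1)–(R3) by averaging and by the standard graph-transform method [18], keeping track of the constants. Throughout, $\eta\le1$.

**Coordinates.** Let $W$ be the zero-mean primitive of $Q$ with respect to $\Phi$, and put $\zeta=z-\varepsilon W$. For small $\varepsilon$ this is a near-identity diffeomorphism on $|z|\le2$. Since $\dot\Phi=\varepsilon^{-1}+\nu$, Eq. (3) becomes

$$
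\dot\zeta=(1+i\omega)\zeta-|\zeta|^2\zeta+f+O(\varepsilon).
$$

The remainder is retained. It is continuous in $t$ and is $O(\varepsilon)$ in $C^2$ with respect to $(\zeta,\Delta)$, uniformly in time, because $\Phi$ does not depend on $\Delta$.

Write $\zeta=e^{x+i\psi}$, $r=e^x$ and $q=f/r$. Then

$$
\dot x=A=1-r^2+q\cos\psi+O(\varepsilon),\qquad
\dot\psi=B=\omega-q\sin\psi+O(\varepsilon).
$$

The annulus $3/4\le r\le5/4$ contains the image of $\mathcal A$. It is forward invariant, because $r-r^3$ equals $21/64>3/10$ and $-45/64$ on its two boundaries. Within it, $q\le2/5$ and $2r^2\ge9/8$.

**Transported circles.** Start from a circle $x=\text{const}$ at any time. While its image is a graph $x=h(\psi,t)$, we have $h_t+Bh_\psi=A$. Along trajectories, the slope $m=h_\psi$ obeys

$$
\dot m=A_\psi+(A_x-B_\psi)m-B_xm^2=-2r^2m-q(1+m^2)\sin\psi+O(\varepsilon).
$$

Since $9/16>(2/5)(5/4)$, the bound $|m|\le1/2$ is preserved. The image therefore remains a graph.

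The tangential and transverse rates are

$$
\lambda_\parallel=B_\psi+mB_x=-q\cos\psi+qm\sin\psi+O(\varepsilon),
$$

$$
\lambda_\perp=A_x-mB_x=-2r^2-q\cos\psi-qm\sin\psi+O(\varepsilon).
$$

We have $q\sqrt{1+m^2}<0.45$ and $q\sqrt{1+9m^2}<0.73$. For small $\varepsilon$ it follows that

$$
|\lambda_\parallel|\le0.5,\qquad \lambda_\perp\le-0.6,\qquad \lambda_\perp-2\lambda_\parallel\le-0.3. \tag{A1}
$$

Differentiating the graph equation twice gives, along trajectories,

$$
\frac{d}{dt}h_{\psi\psi}=(\lambda_\perp-2\lambda_\parallel)h_{\psi\psi}+O(1).
$$

Hence $|h_{\psi\psi}|\le C$. By interpolation, two such graphs at uniform distance $d$ have slopes differing by at most $C\sqrt d$.

**Comparison.** Let $(x,\psi)$ be a solution, within the annulus, of a second field $(\tilde A,\tilde B)$. Then $d=x-h(\psi,t)$ satisfies

$$
\dot d=(\tilde A-m\tilde B)(x,\psi)-(A-mB)(h,\psi).
$$

The mean value theorem and (A1) give

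$$
\frac{d}{dt}|d|\le-0.6|d|+|\tilde A-A|+\tfrac12|\tilde B-B|. \tag{A2}
$$

For equal fields, (A2) shows that transported circles converge in $C^1$ as their starting time tends to $-\infty$. The limit, again called $h$, is invariant, has a Lipschitz slope, and attracts the annulus at rate $0.6$. The construction commutes with time shifts, so $h$ is stationary or periodic whenever the field is. We set $G=B(h,\psi)$, so that $G_\psi=\lambda_\parallel$.

**Proof of (R1).** Apply (A2) to two detunings and integrate from $-\infty$. This gives

$$
|h_{\Delta'}-h_\Delta|\le\frac{0.5+O(\varepsilon)}{0.6}\,|\Delta'-\Delta|\le|\Delta'-\Delta|.
$$

Since $B_\Delta=1+O(\varepsilon)$ and $|B_x|\le0.4+O(\varepsilon)$, the difference quotient of $G$ lies in $[1/2,3/2]$. The remaining assertions follow from the bounds on $h$ and from interpolation.

**Proof of (R2).** The same construction for the frozen slow flow gives $h_u$, $Z_u=e^{h_u+i\psi}$ and $g_u$. By (A2), $|h_u-h_{u'}|\le C|u-u'|$.

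The true field differs from the slow flow frozen at $u(t_0)$ by at most $C(\varepsilon+\eta|t-t_0|)$. Integrating (A2) from $-\infty$ to $t_0$ gives

$$
|h(\cdot,t_0)-h_{u(t_0)}|\le C(\varepsilon+\eta).
$$

Interpolation yields the $C^1$ statements.

The frozen circle attracts the annulus, so the zeros of $g_u$ are exactly the equilibria (4). At an equilibrium, $g_u'=\lambda_\parallel$ is the larger eigenvalue, by (A1). On a beat cycle, $\int g_u'\,d\psi/g_u=0$. This gives the stated structure of the zeros and the identity $\int g_u'\,d\mu_u=\Lambda$.

**Proof of (R3).** Transport the circle $x=x(0)$ from time zero. Call the resulting graph $\tilde h$ and its phase field $\tilde G$. By (A2) and interpolation,

$$
|\tilde h-h|+|\tilde G-G|\le Ce^{-0.6t},\qquad |\tilde G_\psi-G_\psi|\le Ce^{-0.3t}.
$$

Let $\tilde\psi$ be a solution for $\tilde G$, with logarithmic derivative $\tilde S$. Let $\psi_n$ be the solution of (6) that agrees with it at time $n$. Since $|G_\psi|\le0.5$, Grönwall's inequality in backward time gives, for $0\le t\le n$,

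$$
|\psi_n(t)-\tilde\psi(t)|\le C\int_t^ne^{0.5(t'-t)}e^{-0.6t'}dt'\le Ce^{-0.6t}.
$$

Consequently $|S_n(t)-\tilde S(t)|\le C$ on $[0,n]$.

The circle maps $\tilde\psi(0)\mapsto\psi_n(0)$ have derivative $e^{\tilde S(n)-S_n(n)}$, so they are uniformly bi-Lipschitz. Any limit point defines a shadow satisfying the same estimates. The shadow is unique, because distinct solutions of (6) cannot approach each other faster than $e^{-0.5t}$. The maps therefore converge to a bi-Lipschitz map, and integration over $x(0)$ gives the area bound.

Finally, let $(\xi_x,\xi_\psi)$ solve the variational equation, and put $\xi=\xi_x-\tilde h_\psi\xi_\psi$. Then

$$
\dot\xi=\lambda_\perp\xi,\qquad \dot\xi_\psi=\lambda_\parallel\xi_\psi+B_x\xi.
$$

Since $\lambda_\perp-\lambda_\parallel\le-0.1$, the norm of the fundamental matrix lies between $C^{-1}e^{\tilde S(T)}$ and $Ce^{\tilde S(T)}$. All the coordinate changes and their inverses have bounded derivatives. Hence $|T\lambda_T-S(T)|\le C$. ∎
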